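\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\providecommand{\ab}[1]{\vert #1\vert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\begin{document}
\title{The orchard problem for circles in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Consider $N$ points in $\R^d$, $d\geq 3$, with at most $M$ on any $2$-sphere or plane. We prove that the largest possible number of circles through four or more of the points is $MN^2/16+O(M^2N+N^{3-c})$, where $c>0$ depends only on $d$. This determines the maximum asymptotically when $M=o(N)$ and $M/N^{1-c}\to\infty$. We also describe the nearly extremal sets in $\R^3$.
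\end{abstract}
\maketitle

\section{Introduction}

Green and Tao \cite{GT} solved the orchard problem for large $N$: a set of $N$ points in the plane has at most $\lfloor N(N-3)/6\rfloor+1$ three-point lines. Building on their work, Lin, Makhul, Mojarrad, Schicho, Swanepoel and de Zeeuw \cite{LMM} solved the same problem for four-point circles in the plane, where the answer is $N^3/24-O(N^2)$, and Lin and Swanepoel \cite{LS} treated hyperspheres through $d+2$ points of $\R^d$. For points on a fixed algebraic curve, Raz, Sharir and de Zeeuw \cite{RSZ2} showed that there are only $O(N^{8/3})$ four-point circles unless the curve has a component of degree at most four; see also \cite{ES} and \cite{Hyp}.

The orchard problem for circles in space asks how many four-point circles there can be when at most $M$ of the points lie on any sphere or plane. Without such a condition it reduces to the planar problem. Incidences between points and circles under a condition of this kind were studied by Sharir, Sheffer and Zahl \cite{SSZ}, but their bound contains a term linear in the number of circles and so gives no information on circles with only four points. We know of no earlier bound better than the trivial $O(N^3)$. We show that the answer is $(1/16+o(1))MN^2$ when $M=o(N)$ and $M/N^{1-c}\to\infty$, and that it is $O(N^{3-c})$ for $M\leq N^{1-c}$. Our exponent is small, $c=1/1000$ in $\R^3$. We do not determine the order of magnitude for $M$ below $N^{1-c}$, nor the leading constant when $M$ is a fixed fraction of $N$.

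The main step is to show that almost all four-point circles of an arbitrary set lie on a few spheres. After stereographic projection, four concyclic points give three pairs of intersecting secant lines. Near an intersection point that lies on few secants we use polynomial partitioning \cite{Guth} in $\R^4$ and the Guth--Katz theorem \cite{GK} in each cell. The gain comes from the fact that lines in four dimensions meet less often than lines in three, as in the work of Sharir and Solomon \cite{SS} and of Guth and Zahl \cite{GZ}. If instead all three intersection points lie on many secants, we use that they are mutually orthogonal for the Lorentz form.

We note that a point on many secants corresponds to an inversion that exchanges many pairs of our points. Counting symmetries as rich points of a family of curves is an idea of Elekes and Sharir \cite{ESh}, and the related count for reflections in the plane is the bisector energy of Lund, Sheffer and de Zeeuw \cite{LSZ}. Our extremal example is a stack of the prisms that appear in \cite{Ball} and, as double polygons, in \cite{LMM}.

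\section{The main result}

Fix $d\geq 3$. By a circle in $\R^d$ we mean a circle or a line, and by a sphere we mean a two-dimensional sphere or a two-dimensional plane. Given a finite set $P$, a circle is \emph{rich} if it contains at least four points of $P$. Let $f_d(N,M)$ be the largest number of rich circles of a set of $N$ points in $\R^d$ with at most $M$ points on any sphere.

{\bf Notation.} Throughout, $P$ is a set of $N$ points and
\[
c=\frac{1}{250(d+1)}.
\]
Implied constants depend at most on $d$, so we may assume that $N$ is large. A $k$-flat is a projective subspace of dimension $k$. The degree of a reducible variety is the sum of the degrees of its irreducible components.

\begin{teo}
\label{main}
For $4\leq M\leq N$ we have
\[
f_d(N,M)=\frac{MN^2}{16}+O(M^2N+N^{3-c}).
\]
\end{teo}

For the upper bound we use stereographic projection to place $P$ on the unit sphere $\Sigma\subset\R^{d+1}\subset\PP^{d+1}(\R)$. Circles and spheres become the sections of $\Sigma$ by planes and by $3$-flats, and no three points of $P$ are collinear. A \emph{secant} is a line through two points of $P$.

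On each rich circle choose four points of $P$, once and for all. They can be split into two pairs in three ways, and each way gives a pair of secants that meet in $\PP^{d+1}(\R)$. We call such a pair of secants a \emph{cross}, and their common point its \emph{center}. A plane through a given line is determined by one further point. Hence a secant lies in the planes of at most $N$ rich circles, and belongs to at most $N$ crosses.

We will use three known estimates.
\begin{itemize}
\item[(A)] Given $L$ lines and $k\geq2$, the number of points on at least $k$ of the lines is $O(L^2/k^3+L/k)$ \cite{ST}.
\item[(B)] For $k$ larger than an absolute constant, the number of circles that contain at least $k$ points of $P$ is $O(N^3/k^5+N/k)$ \cite{PS}.
\item[(C)] Let $C_1,C_2,C_3$ be irreducible curves of bounded degree in $\C^2$ whose union is neither a line nor a cubic, and let $S_i\subset C_i$ have at most $N$ points. Then $S_1\times S_2\times S_3$ contains $O(N^{11/6})$ collinear triples of distinct points \cite[Theorem 6.1]{RSZ1}.
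\end{itemize}
The first two are planar results, and extend to every dimension by a generic projection.

Crosses whose center lies on few secants are controlled by the following statement, which is proved in Section \ref{last}.

\begin{prop}
\label{light}
Let $N^{-1/50}\leq\theta\leq1$, and call a cross \emph{light} if its center lies on at most $\theta^{21}N$ secants. There is a family of $O(\theta^{-20})$ $3$-flats such that all but $O(\theta N^3\log N)$ of the light crosses are contained in one of them.
\end{prop}

The next lemma deals with the circles that have no light cross.

\begin{lemma}
\label{polar}
Let $Z\subset\PP^{d+1}(\R)$ be finite and let $r\geq1$ be an integer. The number of rich circles whose three centers all belong to $Z$ is
\[
O\big(\ab{Z}^2N/r+r^{d+1}N^2\big).
\]
\end{lemma}

\begin{proof}
Let $Q$ be the quadratic form of signature $(d+1,1)$ on $\R^{d+2}$ that defines $\Sigma$. Orthogonality will refer to $Q$.

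Choose $r$ points of $Z$ independently and uniformly at random. For $z\in Z$ let $U(z)\subseteq z^\perp$ be the linear span of the chosen points that are orthogonal to $z$. Call $(z,z')\in Z^2$ \emph{bad} if $z'\in z^\perp$ but $z'\notin U(z)$. Among any $r+1$ points, at most $d+1$ lie in $z^\perp$ and outside the span of the other ones that lie in $z^\perp$. By symmetry, the expected number of bad pairs with a given $z$ is therefore at most $(d+1)\ab{Z}/(r+1)$. (This is the usual sampling argument, see \cite{GW}.) Fix a choice with $O(\ab{Z}^2/r)$ bad pairs. There are at most $(r+1)^{d+1}$ different subspaces $U(z)$.

Now take a rich circle with its centers in $Z$. As no three of its four chosen points are collinear, they are represented by null vectors with $x_1+x_2+x_3+x_4=0$. The centers are represented by
\[
z_1=x_1+x_2,\qquad z_2=x_1+x_3,\qquad z_3=x_1+x_4,
\]
and $z_1+z_2+z_3=2x_1$. It is classical that these vectors are mutually orthogonal. Indeed,
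\[
Q(z_1+z_2)=Q(x_1-x_4)=-Q(x_1+x_4)=-Q(x_2+x_3)=Q(x_2-x_3)=Q(z_1-z_2),
\]
and likewise for the other pairs. They span the same space as the $x_i$, on which $Q$ takes negative values, so after renumbering $x_2,x_3,x_4$ we have $Q(z_1)<0$.

Two given points are centers of at most $N$ rich circles. So the circles for which $(z_1,z_2)$ or $(z_1,z_3)$ is bad number $O(\ab{Z}^2N/r)$. For any other circle, $z_2$ and $z_3$ lie in $U=U(z_1)$. Since $Q(z_1)<0$, the form is positive definite on $U$, and $\R^{d+2}=U\oplus U^\perp$. Then $z_1$ is the component of $2x_1$ in $U^\perp$. Thus $U$ and the point $x_1$ determine the center $z_1$, and with it the secant through $x_1$ and $x_2$. This leaves at most $(r+1)^{d+1}N$ possible secants, and at most $N$ circles for each.
\end{proof}

Together these give a structure theorem, valid for every set $P$.

\begin{teo}
\label{structure}
Let $N^{-1/(200(d+1))}\leq\theta\leq1$. There is a family of $O(\theta^{-20})$ spheres such that all but $O(\theta N^3\log N)$ of the rich circles lie on one of them.
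\end{teo}

\begin{proof}
Take the spheres cut out by the $3$-flats of Proposition \ref{light}. A flat that contains a cross contains its circle, so it is enough to bound the number of rich circles with no light cross. Their centers lie in the set $Z$ of points on more than $\theta^{21}N$ secants, and $\ab{Z}=O(\theta^{-63}N)$ by (A). Lemma \ref{polar} with $r=\lceil\theta^{-127}\rceil$ bounds their number by
\[
O\big(\theta N^3+\theta^{-127(d+1)}N^2\big)=O(\theta N^3).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with the upper bound. Let $\theta=N^{-1/(200(d+1))}$, so that $\theta\geq N^{-1/800}$ and $\theta N^3\log N=O(N^{3-c})$. Let $\HH$ be the family of spheres given by Theorem \ref{structure}. Call a circle \emph{heavy} if it contains at least $\theta^{41}N$ points of $P$. By (B) there are $O(\theta^{-41})$ heavy circles.

Call a point of $P$ \emph{exceptional} if it lies
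\begin{itemize}
\item on two heavy circles, or
\item on a heavy circle $C$ and on a sphere of $\HH$ that does not contain $C$, or
\item on two spheres of $\HH$ and on no heavy circle.
\end{itemize}
There are $O(\theta^{-82})$ points of the first two kinds. Two spheres meet in a circle or in at most two points, so there are $O(\theta^{-40}\cdot\theta^{41}N)$ points of the third kind. Hence $O(\theta N)$ points are exceptional, and $O(\theta N^3)$ rich circles pass through them.

It remains to count the rich circles $\gamma$ that are not heavy, contain no exceptional point, and lie on some $H\in\HH$. Each of the four chosen points of $\gamma$ lies on at most one heavy circle. That circle is contained in $H$, and it contains at most two of the four points. There are three cases.

\emph{Some chosen point $t$ lies on no heavy circle.} Then $t$ determines $H$. Each rich circle on $H$ through $t$ contains at least three pairs of other points of $P\cap H$, and no pair is used twice. This case gives at most $\frac N3\binom M2\leq M^2N/6$ circles.

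\emph{The chosen points all lie on heavy circles, and at least three different heavy circles occur.} Then we can single out a chosen point $t$ so that the other three lie on three different heavy circles. Fix $t$ and these three circles, which determine $H$, and project $H$ stereographically from $t$. The circle $\gamma$ becomes a line. At most one of the three heavy circles passes through $t$, so their images have total degree at least five. By (C) there are $O(N^{11/6})$ possibilities for $\gamma$. This case gives $O(\theta^{-123}N^{17/6})$ circles, which is $O(\theta N^3)$ because $124/800<1/6$.

\emph{Two chosen points lie on a heavy circle $C$ and two on a heavy circle $C'$.} Let $a(C)$ be the number of non-exceptional points of $P$ on $C$, and suppose that $a(C')\leq a(C)$. The circles through a fixed pair of points of $C'$ are otherwise disjoint, so $C$ and $C'$ give at most $\binom{a(C')}{2}a(C)/2$ circles $\gamma$.

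Write $C\sim C'$ if $C$ and $C'$ are different heavy circles on a common sphere. We have shown that the number of rich circles is at most
\begin{equation}
\label{count}
\frac14\sum_{C\sim C'}a(C)\,a(C')\min\{a(C),a(C')\}+\frac{M^2N}{6}+O(N^{3-c}),
\end{equation}
where the sum is over unordered pairs. If $C\sim C'$ then $a(C)+a(C')\leq M$, so the minimum is at most $M/2$. Also $\sum_Ca(C)\leq N$. The first term is therefore at most $\frac14\cdot\frac{N^2}{2}\cdot\frac M2=MN^2/16$.

For the lower bound we may assume that $M\geq4\sqrt N$, as otherwise $MN^2=O(N^{3-c})$. Let $m=\lfloor M/2\rfloor$ and $n=\lceil N/m\rceil$. Take the points
\[
\big(\cos(2\pi i/m),\ \sin(2\pi i/m),\ j\big)\in\R^3,\qquad 1\leq i\leq m,\quad 1\leq j\leq n,
\]
and delete points of the top level until $N$ remain. They lie on $n$ horizontal circles of a cylinder. A sphere that contains none of these circles has at most $2n\leq M$ of the points. A sphere that contains one of them and a further point of the set is invariant under rotation about the axis. It meets the cylinder in at most two horizontal circles, so it has at most $2m\leq M$ of the points.

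Any two complete levels lie on a sphere. Two parallel chords, one from each level, are coplanar, so they span a circle on that sphere which contains exactly four of the points. The chords of a regular $m$-gon fall into $m$ parallel classes, so by convexity there are at least $\binom m2^2/m$ such pairs of chords. In total we find at least
\[
\binom{\lfloor N/m\rfloor}{2}\frac{m(m-1)^2}{4}=\frac{MN^2}{16}-O(M^2N)
\]
rich circles.
\end{proof}

The circles in this example are genuine circles with exactly four points, so Theorem \ref{main} also holds if only such circles are counted. If in addition no circle contains more than $m$ points of $P$, then \eqref{count} gives the upper bound $mN^2/8+M^2N/6+O(N^{3-c})$.

\section{The case of near equality}

The estimate \eqref{count} also shows that a nearly extremal set must resemble the example. We state the result in $\R^3$, where it has a simple description.

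\begin{teo}
Let $0<\varepsilon<1$ and $\varepsilon^{-1}N^{1-c}\leq M\leq\varepsilon N$. Suppose that $P\subset\R^3$ has at most $M$ points on any sphere and at least $(1-\varepsilon)MN^2/16$ rich circles. Then all but $O(\varepsilon N)$ points of $P$ lie on at most $4N/M$ circles. After a M\"obius transformation, these circles have a common axis, or are parallel lines, or are concurrent lines.
\end{teo}

\begin{proof}
We may assume that $\varepsilon$ is small. Keep the notation of the last proof. Define a graph on $P$ by joining two non-exceptional points if they lie on heavy circles $C\sim C'$ with $a(C),a(C')\geq M/4$. At most $4N/M$ heavy circles satisfy $a(C)\geq M/4$.

In the first term of \eqref{count}, an edge contributes at most $M/8$ and any other pair of points at most $M/16$. The remaining terms are $O(\varepsilon MN^2)$. It follows that the graph has $(1-O(\varepsilon))N^2/2$ edges, and so it has two adjacent vertices with $(1-O(\varepsilon))N$ common neighbors.

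Let $\Pi$ and $\Pi'$ be the planes in $\PP^4(\R)$ of the heavy circles of these two vertices. They span a $3$-flat $H$ and meet in a line $\Lambda$. At most $M\leq\varepsilon N$ points of $P$ lie in $H$. Consider a common neighbor outside $H$, and let $\Pi''$ be the plane of its heavy circle. It meets each of $\Pi$ and $\Pi'$ in a line, and it meets $H$ in no more than a line. Hence $\Pi''$ contains $\Lambda$.

So all but $O(\varepsilon N)$ points lie on at most $4N/M$ circles whose planes contain $\Lambda$. If $\Lambda$ meets $\Sigma$ in two points, send them to $0$ and $\infty$ to obtain concurrent lines. If $\Lambda$ is tangent to $\Sigma$, send the point of tangency to $\infty$ to obtain parallel lines. If $\Lambda$ misses $\Sigma$, a Lorentz transformation takes it to the line at infinity of the plane of the first two coordinates. The circles then become circles about the third coordinate axis of $\R^3$.
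\end{proof}

\section{The proof of Proposition \ref{light}}
\label{last}

We first reduce to four dimensions. Project $\PP^{d+1}(\R)$ to $\PP^4(\R)$ generically. This preserves the independence of any five or fewer points of $P$, and the pattern of intersections of the secants. In particular, the points of $P$ whose images lie in a real or complex hyperplane lie in a real $3$-flat of $\PP^{d+1}(\R)$. It is therefore enough to prove the proposition for the image, and we may use complex $3$-flats. Choose the hyperplane at infinity to avoid $P$ and all intersection points of secants. From now on $P\subset\R^4\subset\PP^4(\C)$.

We use two standard consequences of B\'ezout's theorem. A subvariety cut out of an irreducible variety $V$ by equations of degree at most $D$ has degree at most $D^{\dim V}\deg V$. A variety $V\subset\C^n$ has at most $N^{\dim V}\deg V$ points in a product of $n$ sets of size at most $N$. We also need the following two theorems.
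\begin{itemize}
\item[(D)] Given $L$ lines in $\R^4$ and $D\geq1$, there is a nonzero polynomial $F$ of degree at most $D$ such that $\{F\neq0\}$ has $O(D^4)$ connected components, called cells, each of which meets $O(L/D^3)$ of the lines \cite[Theorem 0.3]{Guth}.
\item[(E)] Given $O(s^2)$ lines in $\R^3$ with at most $s$ in any plane, and $3\leq k\leq s$, the number of points on at least $k$ of the lines is $O(s^3/k^2)$. The same holds for $k=2$ if, in addition, at most $s$ of the lines lie on any regulus, that is, on any smooth doubly ruled quadric \cite[Theorems 2.10 and 4.5]{GK}.
\end{itemize}

Two lemmas will take care of the crosses contained in the zero set of $F$. The first says that the secants inside a hypersurface mostly have their points on a curve.

\begin{lemma}
\label{cones}
Let $X\subset\PP^4(\C)$ be a hypersurface of degree at most $D$ that contains no hyperplane. Let $\LL$ be a set of secants contained in $X$, with at most $N$ in any plane, and let $0<\theta\leq1$. There is a curve $\Gamma$, possibly reducible or empty, of degree at most $D^4/\theta^2$ such that all but $O(\theta N^2+D^3N/\theta)$ lines of $\LL$ have both of their points of $P$ on $\Gamma$.
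\end{lemma}

\begin{proof}
We use the following observation twice. In any family of subsets of a finite set $S$ there are at most $1/\theta$ members whose union contains all but at most $\theta\ab{S}$ points of every member. To find them, keep selecting a member with more than $\theta\ab{S}$ uncovered points for as long as there is one.

A vertex of a variety is a point $t$ such that the variety is a union of lines through $t$. If an irreducible variety of dimension $e$ is not a flat, its vertices form a flat of dimension at most $e-2$. So at most $2D$ points of $P$ are vertices of components of $X$. Let $P'$ be the set of the other points of $P$.

For $t\in P'$ let $C_t$ be the union of the lines through $t$ contained in $X$. It is a cone over a subvariety of $\PP^3$ defined by equations of degree at most $D$, so it has degree at most $D^3$. Its components are cones with vertex $t$. They have dimension $1$ or $2$, since one of dimension $3$ would be a component of $X$.

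Apply the observation to the subsets $P\cap C_t$ of $P$, and let $Y$ be the union of the selected cones. Then $\deg Y\leq D^3/\theta$. Let $Y_i$ be the components of $Y$, and partition $P\cap Y$ into sets $P_i\subset Y_i$. For each surface $Y_i$, apply the observation to the subsets $P_i\cap C_t$ of $P_i$ for which $Y_i\not\subset C_t$. Each selected subset lies on a curve of degree at most $D\deg Y_i$, cut out of $Y_i$ by one of the equations of $C_t$. Let $\Gamma$ be the union of all these curves and of the $Y_i$ of dimension one. Then $\deg\Gamma\leq D^4/\theta^2$.

We count the ordered pairs $(t,u)$ of points of $P$ that span a line of $\LL$ and have $u\notin\Gamma$. At most $2DN$ of them have $t\notin P'$. For the others $u\in C_t$. By construction, at most $\theta N^2$ have $u\notin Y$, and at most $\theta N^2$ have $u\in P_i$ for a surface $Y_i\not\subset C_t$.

For the remaining pairs $u\in P_i$, where the surface $Y_i$ is a component of $C_t$, and so $t$ is a vertex of $Y_i$. If $Y_i$ is not a plane, this determines $t$, which gives at most $N$ pairs in all. If $Y_i$ is a plane, it contains the secant through $t$ and $u$, which gives at most $2N$ pairs for each of at most $D^3/\theta$ planes.
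\end{proof}

The second lemma treats points on a curve. It rests on the differentiation argument behind Terracini's lemma and the trisecant lemma.

\begin{lemma}
\label{curves}
Let $\Gamma\subset\PP^4(\C)$ be a curve of degree $\Delta$. There is a family of at most $\Delta^2$ $3$-flats such that all but $O(\Delta^4N^2)$ of the crosses with their four points on $\Gamma$ have a line contained in one of them.
\end{lemma}

\begin{proof}
For each pair of components of $\Gamma$, equal or not, whose union does not span $\PP^4$, take a $3$-flat that contains both. Now fix components $\Gamma_1,\dots,\Gamma_4$ such that $\Gamma_1\cup\Gamma_2$ and $\Gamma_3\cup\Gamma_4$ both span $\PP^4$. It is enough to show that there are $O(N^2\prod_i\deg\Gamma_i)$ crosses $\{t_1t_2,\,t_3t_4\}$ with $t_i\in\Gamma_i$.

We work with the affine parts of the curves. The coplanar quadruples form a subvariety of $\Gamma_1\times\dots\times\Gamma_4$ defined by cubic equations, so of degree $O(\prod_i\deg\Gamma_i)$. Let $V$ be one of its components that contains the quadruple of some cross. We claim that at least one of the projections
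\[
V\to\Gamma_1\times\Gamma_2\times\Gamma_3,\qquad V\to\Gamma_1\times\Gamma_2\times\Gamma_4
\]
is not dominant. The closure of its image then has dimension at most $2$ and degree at most $\deg V$, so it contains at most $N^2\deg V$ triples of points of $P$. Three of the chosen points determine the circle and hence the fourth point, so the required bound follows by summing over $V$.

Suppose that both projections are dominant. Near a generic point of $V$, let $s_i$ be a local parameter on $\Gamma_i$ and write $x_i(s_i)=(1,t_i)\in\C^5$. No three of the $t_i$ are collinear, so the $x_i$ span a space $U$ of dimension $3$, and $\sum a_ix_i=0$ for nonvanishing holomorphic functions $a_i$ on a neighborhood in $V$. Differentiating this identity shows that the linear map
\[
\C^4\to\C^5/U,\qquad(\sigma_1,\dots,\sigma_4)\mapsto\sum_ia_i\sigma_ix_i'(s_i),
\]
vanishes on the tangent space of $V$. Since $\dim V\geq3$, the map has rank at most one. In other words, the tangent lines to the four curves at the points $t_i$ lie in a common $3$-flat. By dominance and continuity, any three tangent lines of $\Gamma_1,\Gamma_2,\Gamma_3$ at smooth points, one from each curve, lie in a $3$-flat. The same is true of $\Gamma_1,\Gamma_2,\Gamma_4$.

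If a tangent line of $\Gamma_1$ and a tangent line of $\Gamma_2$ were skew, the $3$-flat they span would contain $\Gamma_3\cup\Gamma_4$, which is impossible. So every tangent line of $\Gamma_1$ meets every tangent line of $\Gamma_2$. Fix a tangent line $\tau$ of $\Gamma_1$. Either $\Gamma_2=\tau$, or the projection from $\tau$ has zero derivative along $\Gamma_2$. In both cases $\Gamma_2$ lies in a plane containing $\tau$. By symmetry $\Gamma_1$ lies in a plane, and this plane also contains $\tau$. Then $\Gamma_1\cup\Gamma_2$ lies in a $3$-flat, a contradiction. This proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{light}]
A secant that is not contained in a hypersurface $X$ meets it in at most $\deg X$ points. A given secant and a given center belong to at most $\theta^{21}N$ light crosses. Therefore
\begin{equation}
\label{transverse}
\ab{\{\text{light crosses with center in }X\text{, not contained in }X\}}\leq\theta^{21}N^3\deg X.
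\end{equation}
We will build a family $\HH$ of $O(\theta^{-20})$ $3$-flats whose union contains the centers of all but $O(\theta N^3\log N)$ light crosses. Applying \eqref{transverse} to each member of $\HH$ then gives the proposition. Put
\[
s=\theta^3N,\qquad D=\lceil\theta^{-2}\rceil.
\]

\emph{Step 1: planes with many points.} By (B) there are $O(1/\theta)$ planes with more than $\theta N$ points of $P$. For each of them add to $\HH$ a $3$-flat that contains it. Summing (B) over dyadic values of $k$, the planes with more than $\sqrt s$ and at most $\theta N$ points contain
\[
O\big(N^3s^{-3/2}+\theta N^2\big)=O(\theta N^2)
\]
secants in total. These belong to $O(\theta N^3)$ crosses, which we discard.

Let $\LL$ be the set of secants that lie in no plane with more than $\sqrt s$ points. Every plane contains at most $s$ lines of $\LL$. From now on we only need to consider light crosses with both lines in $\LL$.

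\emph{Step 2: the cells.} Apply (D) to $\LL$ to obtain a polynomial $F$. There are $O(\theta^{-8})$ cells, and each meets $O(s^2)$ lines of $\LL$. We show that for each cell, all but $O(s^3\log N)$ of the crosses with center in that cell have their center in a $3$-flat that contains more than $s$ pairwise skew secants. The total number of exceptions is then $O(\theta^{-8}s^3\log N)=O(\theta N^3\log N)$.

Fix a cell and project the lines of $\LL$ that meet it generically to $\R^3$. Skew lines remain skew, the pattern of intersections is unchanged, and every plane still contains at most $s$ of the lines. A point on exactly $k$ of the lines is the center of at most $k^2$ crosses, and $k\leq s$ if it is the center of a light cross. Summing (E) over dyadic values of $k$, the centers with $k\geq3$ account for $O(s^3\log N)$ crosses.

A center with $k=2$ belongs to only one cross. As long as some regulus contains more than $s$ of the remaining lines, remove those lines and call them a class. This produces $O(s)$ classes. By (E), the lines that are left have $O(s^3)$ intersection points. A line that is left, or that belongs to a later class, meets the regulus of a given class in at most two points, and this accounts for another $O(s^3)$ centers.

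For the other centers, both lines are in the same class and in different rulings of its regulus. A class with at most $s$ lines in one of the rulings has at most $s$ times as many intersection points as lines, so all such classes together give $O(s^3)$ centers. Suppose finally that a class has more than $s$ lines in each ruling. Back in $\R^4$, two lines of the first ruling are skew and span a $3$-flat. Every line of the class in the second ruling meets both, and so lies in this flat. The flat thus contains more than $s$ pairwise skew secants, and all the centers in question.

We add to $\HH$ every $3$-flat that contains $s'>s$ pairwise skew secants. These secants have $2s'$ points of $P$, and a plane contains at most $s'+1$ of them. So the flat contains at least $(s-1)^4$ ordered independent quadruples of points of $P$, and each such quadruple determines it. Hence we have added at most $N^4/(s-1)^4=O(\theta^{-12})$ flats.

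\emph{Step 3: the zero set.} It remains to consider the crosses with center in the hypersurface $\{F=0\}$, which we regard as a subvariety of $\PP^4(\C)$. By \eqref{transverse}, all but $O(\theta N^3)$ of them are contained in it. Add to $\HH$ the components of this hypersurface that are hyperplanes, of which there are at most $D$. Let $X$ be the union of the other components. We are left with crosses whose two lines lie in $X$.

Apply Lemma \ref{cones} to the lines of $\LL$ contained in $X$. It gives a curve $\Gamma$ of degree $\Delta=O(\theta^{-10})$, and the number of exceptional lines is $O(\theta N^2+\theta^{-7}N)=O(\theta N^2)$. So all but $O(\theta N^3)$ of the remaining crosses have their four points on $\Gamma$. Finally, add to $\HH$ the $O(\theta^{-20})$ flats given by Lemma \ref{curves}. They contain the centers of all but $O(\theta^{-40}N^2)$ of these crosses, and this is $O(\theta N^3)$ because $\theta\geq N^{-1/50}$. The family $\HH$ has $O(\theta^{-20})$ members, as required.
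\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} S. Ball, \emph{On sets defining few ordinary planes}, Discrete Comput. Geom. 60 (2018).

\bibitem{ESh} G. Elekes and M. Sharir, \emph{Incidences in three dimensions and distinct distances in the plane}, Combin. Probab. Comput. 20 (2011).

\bibitem{ES} G. Elekes and E. Szab\'o, \emph{On triple lines and cubic curves: the orchard problem revisited}, arXiv:1302.5777.

\bibitem{GW} B. G\"artner and E. Welzl, \emph{A simple sampling lemma: analysis and applications in geometric optimization}, Discrete Comput. Geom. 25 (2001).

\bibitem{GT} B. Green and T. Tao, \emph{On sets defining few ordinary lines}, Discrete Comput. Geom. 50 (2013).

\bibitem{Guth} L. Guth, \emph{Polynomial partitioning for a set of varieties}, Math. Proc. Cambridge Philos. Soc. 159 (2015); arXiv:1410.8871.

\bibitem{GK} L. Guth and N. H. Katz, \emph{On the Erd\H{o}s distinct distances problem in the plane}, Ann. of Math. 181 (2015).

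\bibitem{GZ} L. Guth and J. Zahl, \emph{Curves in $\R^4$ and two-rich points}, Discrete Comput. Geom. 58 (2017).

\bibitem{LMM} A. Lin, M. Makhul, H. N. Mojarrad, J. Schicho, K. Swanepoel and F. de Zeeuw, \emph{On sets defining few ordinary circles}, Discrete Comput. Geom. 59 (2018).

\bibitem{LS} A. Lin and K. Swanepoel, \emph{Ordinary hyperspheres and spherical curves}, Adv. Geom. 21 (2021).

\bibitem{LSZ} B. Lund, A. Sheffer and F. de Zeeuw, \emph{Bisector energy and few distinct distances}, Discrete Comput. Geom. 56 (2016).

\bibitem{PS} J. Pach and M. Sharir, \emph{On the number of incidences between points and curves}, Combin. Probab. Comput. 7 (1998).

\bibitem{RSZ1} O. E. Raz, M. Sharir and F. de Zeeuw, \emph{Polynomials vanishing on Cartesian products: the Elekes--Szab\'o theorem revisited}, Duke Math. J. 165 (2016).

\bibitem{RSZ2} O. E. Raz, M. Sharir and F. de Zeeuw, \emph{The Elekes--Szab\'o theorem in four dimensions}, Israel J. Math. 227 (2018).

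\bibitem{SSZ} M. Sharir, A. Sheffer and J. Zahl, \emph{Improved bounds for incidences between points and circles}, Combin. Probab. Comput. 24 (2015).

\bibitem{SS} M. Sharir and N. Solomon, \emph{Incidences between points and lines in $\R^4$}, Discrete Comput. Geom. 57 (2017).

\bibitem{ST} E. Szemer\'edi and W. T. Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica 3 (1983).

\bibitem{Hyp} \emph{On sets with many determined $(d+1)$-rich hyperplanes}, preprint, arXiv:2612.48916.

\end{thebibliography}
\end{document}
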